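\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Stress-driven shear flows on the half plane]{Unconditional stability and long-time behaviour of stress-driven shear flows on the half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Navier--Stokes equations on the half plane with a prescribed tangential stress on the wall. Starting from rest, a constant stress creates a shear layer which tends locally to the Couette flow and whose Reynolds number grows without bound. For every viscosity $\nu$, every positive non-decreasing stress and every initial velocity of finite energy, we prove that the deviation $u$ from the laminar layer satisfies
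\[
\|u(t)\|_{L^2}^2+\frac{2\nu}{9}\int_0^t\|\nabla u(s)\|_{L^2}^2\,ds\le \|u(0)\|_{L^2}^2 .
\]
Thus there is neither a stability threshold nor transient growth. For constant stress we also prove that every localized shear flow attracts all finite-energy perturbations, and we find the self-similar profile of large perturbations of the layer. The main tool is an exact identity: Arnold's energy--Casimir functional, with a Casimir that follows the viscous evolution of the shear flow, is a Lyapunov functional for the Navier--Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a planar incompressible fluid driven by a stress on its boundary. On $\R^2_+=\{(x,y)\mid y>0\}$ we consider
\begin{equation*}
(NS)\quad\left\{\begin{aligned}
&\p_tv-\nu\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \dive v=0,\\
&\p_yv_1|_{y=0}=\tau(t),\qquad v_2|_{y=0}=0,
\end{aligned}\right.
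\end{equation*}
where $\nu>0$, the function $\tau$ is smooth on $[0,\infty)$, and $\tau(0)>0$. A shear flow $(U(t,y),0)$ solves $(NS)$ if
\begin{equation}\label{eq:U}
\p_tU=\nu\p_y^2U,\qquad \p_yU|_{y=0}=\tau(t),\qquad U|_{t=0}=U_\ini .
\end{equation}
We always take $U_\ini$ integrable and Lipschitz, so the fluid is at rest at infinity. The basic example is $U_\ini=0$ and $\tau=1$:
\begin{equation}\label{eq:erfc}
U(t,y)=-\sqrt{\nu t}\;\cV\Bigl(\frac y{\sqrt{\nu t}}\Bigr),\qquad \cV(Y)=\int_Y^\infty\erfc(a/2)\,da .
\end{equation}
Its shear $\p_yU$ tends to $1$ on bounded sets, so \eqref{eq:erfc} describes how a wall stress produces the Couette flow. The Reynolds number of this layer is $|U(t,0)|\sqrt{\nu t}/\nu=2t/\sqrt\pi$. Hence the long-time problem is a high Reynolds number problem for every $\nu$.

The perturbation $u=v-(U,0)$ solves
\begin{equation}\label{eq:u}
\left\{\begin{aligned}
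&\p_tu-\nu\Delta u+U\p_xu+(u_2\p_yU,0)+u\cdot\nabla u+\nabla p=0,\qquad\dive u=0,\\
&\p_yu_1|_{y=0}=u_2|_{y=0}=0,\qquad u|_{t=0}=u_\ini .
\end{aligned}\right.
\end{equation}
We use the sign convention $\om=\p_yu_1-\p_xu_2$ for its vorticity. Then
\begin{equation}\label{eq:om}
\p_t\om-\nu\Delta\om+v\cdot\nabla\om+u_2\,\p_y^2U=0,\qquad \om|_{y=0}=0 .
\end{equation}

Let $L^2_\sigma$ be the space of square integrable, divergence-free fields tangent to the wall. Reflection across the wall turns \eqref{eq:u} into the Navier--Stokes system on $\R^2$ with a bounded Lipschitz background flow, to which the classical two-dimensional theory applies (see \cite{Te}). For $u_\ini\in L^2_\sigma$ there is a unique global solution $u\in C([0,\infty);L^2_\sigma)\cap L^2_{loc}([0,\infty);H^1)$. It satisfies $\|\nabla u\|_{L^2}=\|\om\|_{L^2}$ and
\begin{equation}\label{eq:reg}
\om\in C((0,\infty);L^2)\cap L^2_{loc}((0,\infty);H^1_0),\qquad u\in L^2_{loc}((0,\infty);L^\infty).
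\end{equation}
Equation \eqref{eq:om} holds classically for $t,y>0$, and \eqref{eq:reg} holds up to $t=0$ if $\om_\ini\in L^2$. The energy balance is
\begin{equation}\label{eq:RO}
\frac12\frac d{dt}\|u\|_{L^2}^2+\nu\|\om\|_{L^2}^2=-\int\p_yU\,u_1u_2 .
\end{equation}

Results on the long-time behaviour of large solutions around a background flow are few. Gallay and Wayne \cite{GW} proved that the Oseen vortex attracts all solutions with integrable vorticity in the plane. Liu, Zhang and Zhao \cite{LZZ} treated large perturbations of the Couette flow $(y,0)$ in the plane. Liu, Masmoudi and Zhao \cite{LMZ} did the same for $(NS)$ with $\tau=1$, for vorticities in a weighted $L^2$ space, and they motivated the problem by shear flows generated through boundary forcing. The proofs in \cite{LZZ,LMZ} start from the decrease of the $L^p$ norms of $\om$. This comes from $\p_y^2U=0$ and is lost for \eqref{eq:erfc}.

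At high Reynolds number, stability theorems for shear flows usually require the perturbation to be smaller than a power of $\nu$ in a Sobolev space; see for instance \cite{BVW,MZ,BHIW}. The energy balance \eqref{eq:RO} gives stability without a size condition, but only below a critical Reynolds number. For stress-driven flows that number was determined by Hagstrom and Doering \cite{HD}.

For the Euler equations, Arnold \cite{Ar} proved nonlinear stability of shear flows with $U/\p_y^2U>0$ by adding a Casimir to the energy. Viscosity destroys both the conservation laws and the steady state. For the steady Couette, Poiseuille and Kolmogorov flows, energy and enstrophy can still be combined to prove linear stability under stress boundary conditions \cite{Wa}. Gallay and \v Sver\'ak \cite{GS} used the second variation of Arnold's functional to prove local stability of the Oseen vortex. They found that the viscous term has a favourable sign and asked whether this is a coincidence. We show that for concave shear flows the full nonlinear functional is monotone.

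Our first main result concerns the layer generated from rest.

\begin{thm}[Energy estimates]\label{thm1}
Let $\nu>0$, $U_\ini=0$ and $u_\ini\in L^2_\sigma$.
\begin{enumerate}
\item[(i)] If $\p_y^2U(t,0)<0$ for $0<t\le T$, then $\|u(t)\|_{L^2}\le\|u_\ini\|_{L^2}$ for $0\le t\le T$.
\item[(ii)] If $\tau$ is non-decreasing, then for all $t\ge0$
\begin{equation}\label{eq:main}
\|u(t)\|_{L^2}^2+\frac{2\nu}9\int_0^t\|\nabla u(s)\|_{L^2}^2\,ds\le\|u_\ini\|_{L^2}^2 .
\end{equation}
\item[(iii)] If $\tau$ is non-decreasing and grows at most polynomially, then $\|u(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

The hypothesis of (i) says that the laminar flow at the wall keeps speeding up. By Lemma \ref{lem:adm}, it is equivalent to Rayleigh's condition $\p_y^2U<0$ on $(0,T]\times[0,\infty)$.

The second result allows a general initial shear flow.

\begin{thm}[General shear flows]\label{thm2}
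Let $\nu>0$, $\tau=1$ and $u_\ini\in L^2_\sigma$.
\begin{enumerate}
\item[(i)] If $(1+y)U_\ini\in L^1(\R_+)$, then
\[
\sup_{t\ge0}\|u(t)\|_{L^2}\le C(\nu,U_\ini)\|u_\ini\|_{L^2},\qquad\lim_{t\to\infty}\|u(t)\|_{H^1}=0 .
\]
In particular $\nabla v(t)$ converges in $L^2_{loc}$ to the gradient of the Couette flow.
\item[(ii)] Suppose that $U_\ini\in C^2$ has bounded derivatives, $U_\ini'(0)=1$, and $0<U_\ini'\le-\lambda_0U_\ini''$ for some $\lambda_0>0$. If $\om_\ini\in L^2$, then
\[
\sup_{t\ge0}\|u(t)\|_{L^2}^2\le\|u_\ini\|_{L^2}^2+C\lambda_0^2\|\om_\ini\|_{L^2}^2,
\]
where $C$ is an absolute constant.
\end{enumerate}
\end{thm}

No monotonicity or spectral assumption is made in (i). Part (ii) is an estimate of Arnold's type that holds for all viscosities and all times.

The third result identifies the asymptotic profile. Set
\begin{equation}\label{eq:L}
\begin{aligned}
\mathcal L&=\p_Y^2+\tfrac32X\p_X+\tfrac12Y\p_Y+\tfrac52+\p_X\Lambda_0,\\
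\Lambda_0f(Y)&=\cV(Y) f(Y)+\cV''(Y)\int_0^\infty\min(Y,Z)f(Z)\,dZ .
\end{aligned}
\end{equation}

\begin{thm}[Asymptotic profile]\label{thm3}
There is a function $\bar\Omega$, given by the series \eqref{eq:series}, smooth in $X$ and supported in $-\frac4{3\sqrt\pi}\le X\le0$, such that
\[
\mathcal L\bar\Omega=0,\qquad\bar\Omega|_{Y=0}=0,\qquad\int_{\R^2_+}Y\bar\Omega\,dXdY=1,
\]
and the following holds. Let $\nu>0$, $\tau=1$, $U_\ini=0$, and let $\om_\ini\in L^2$ have bounded support. Put $M_2=\int y\,\om_\ini$. Then for $t\ge1$
\[
\Bigl\|e^{Y^2/8}\Bigl(\nu^{3/2}t^{5/2}\,\om\bigl(t,\sqrt{\nu t^3}\,X,\sqrt{\nu t}\,Y\bigr)-M_2\bar\Omega(X,Y)\Bigr)\Bigr\|_{L^2_{X,Y}}\le\frac{C(\nu,\om_\ini)}t .
\]
\end{thm}

\begin{rmk}
The scales and the rate in Theorem \ref{thm3} are those found in \cite{LMZ} for $(y,0)$, but the profile is different. The nonlocal term $u_2\p_y^2U$ survives in the limit, and $\bar\Omega$ has compact support in $X$. The length of the support corresponds to the distance travelled by the laminar flow at the wall. Theorems \ref{thm1} and \ref{thm2} have no counterpart for $(y,0)$, where the Orr mechanism \cite{Or} amplifies the energy by arbitrarily large factors.
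\end{rmk}

\begin{rmk}
If $U_\ini=0$ and $\tau=\nu^{-1/2}$, then $U=-\sqrt t\,\cV(y/\sqrt{\nu t})$ is a boundary layer of amplitude one and width $\sqrt\nu$. By \eqref{eq:main} it is stable in $L^2$ globally in time and uniformly in $\nu$. If also $|\om_\ini|\le\nu^{-1/2}$, the maximum principle for the total vorticity gives $|\om|\le2\nu^{-1/2}$. Hence
\[
\sup_{t\ge0}\|u(t)\|_{L^\infty}^2\le C\sup_{t\ge0}\|u\|_{L^2}\|\om\|_{L^\infty}\le C\nu^{-1/2}\|u_\ini\|_{L^2}.
\]
Over a no-slip wall, by contrast, concave layers carry unstable Tollmien--Schlichting waves \cite{GGN}, and the stability theorem of \cite{GMM} needs small Gevrey data. We do not treat the no-slip condition, nor a non-zero shear at infinity. In particular the theorems of \cite{LMZ} are not special cases of ours.
\end{rmk}

We now describe the proof. The total vorticity $w=\p_yU+\om$ solves an advection--diffusion equation. When $0<w<\tau$, let $\eta(t,x,y)$ be the height at which the laminar flow has vorticity $w(t,x,y)$. We build Arnold's functional $\cE$ from the laminar flow at the current time $t$. The inertial terms cancel as in \cite{Ar}. The new point is that the time derivative of the Casimir and all the viscous terms combine into a perfect square:
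\[
\frac{d\cE}{dt}=-\nu\int(U\p_y^2U)(t,\eta)\,|\nabla(\eta-y)|^2 .
\]
Values of $w$ outside $(0,\tau)$ only add dissipation. For the layer started from rest, the Casimir part of $\cE$ is $O(\nu t\|\om\|_{L^2}^2)$ and disappears at $t=0$, which explains why no derivative of $u_\ini$ enters \eqref{eq:main}. A nonlinear Hardy inequality then bounds the dissipation from below by $\frac\nu9\|\om\|_{L^2}^2$. Parameter-dependent convex functions of the vorticity were used earlier by Brenier \cite{Br} for the hydrostatic limit of the Euler equations.

For Theorem \ref{thm3} we use the self-similar variables of \cite{LMZ}. The linearized transport is skew-adjoint in a Gaussian weighted space, and a version of the compactness argument of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} gives enhanced dissipation. Estimate \eqref{eq:main} controls the nonlinearity for data of any size.

Section \ref{s2} constructs the Lyapunov functional, and Section \ref{s3} proves Theorems \ref{thm1} and \ref{thm2}. Section \ref{s4} treats the linearized equation and the profile. Section \ref{s5} contains the weighted estimates, and Section \ref{s6} proves Theorem \ref{thm3}.

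\medskip\noindent\textbf{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R^2_+)$, and $\int$ with no domain or differential for the integral over $\R^2_+$. Primes on functions of $(t,y)$ denote $\p_y$. We fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. From now on $\nu=1$. This loses no generality: for Theorem \ref{thm1} write $v=\nu\tilde v(\nu t,x,y)$, and for the other two write $v=\sqrt\nu\,\tilde v(t,x/\sqrt\nu,y/\sqrt\nu)$, which preserves $\tau=1$.

\section{The Lyapunov functional associated to a shear flow}\label{s2}

\subsection{Admissible shear flows}
For a solution $U$ of \eqref{eq:U}, put
\[
V=-U,\qquad W=U',\qquad P=-U''.
\]
We call $U$ \emph{admissible} on an interval $I\subset(0,\infty)$ if
\begin{equation}\label{eq:adm}
0<W\le\lambda(t)P\quad\text{on }I\times[0,\infty)
\end{equation}
for a locally bounded function $\lambda$. Then $W$ decays exponentially in $y$. So does $P$, because $P'$ is bounded locally uniformly in $t>0$. Since $U\to0$ at infinity, integration of \eqref{eq:adm} gives
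\begin{equation}\label{eq:adm2}
0<V\le\lambda W\le\lambda^2P .
\end{equation}
Let $\Psi=\int_y^\infty V\,da$. The four functions $\Psi,V,W,P$ solve the heat equation, and $\Psi'=-V$, $V'=-W$, $W'=-P$.

\begin{lem}\label{lem:adm}
\begin{enumerate}
\item[(a)] If $U_\ini=0$ and $\tau$ is non-decreasing, then $U$ is admissible on $(0,\infty)$ with $\lambda=\sqrt{\pi t}$, and $P'\le0$.
\item[(b)] If $U_\ini=0$ and $P(t,0)>0$ on $(0,T]$, then $U$ is admissible on $(0,T]$ with $\lambda=C_T\sqrt t$.
\item[(c)] Under the hypotheses of Theorem \ref{thm2}(ii), $U$ is admissible on $(0,\infty)$ with $\lambda=C(\lambda_0+\sqrt t)$, where $C$ is absolute.
\end{enumerate}
\end{lem}
\begin{proof}
If $U_\ini=0$, then with $d\tau=\tau(0)\delta_0+\dot\tau(s)\,ds$ we have
\[
W=\int_{[0,t)}\erfc\Bigl(\frac y{2\sqrt{t-s}}\Bigr)d\tau(s),\qquad
P=\int_{[0,t)}\frac{e^{-y^2/4(t-s)}}{\sqrt{\pi(t-s)}}\,d\tau(s).
\]
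Part (a) follows from $d\tau\ge0$ and $\erfc(z)\le e^{-z^2}$ for $z\ge0$.

In (b), $\sqrt t\,P(t,0)$ extends to a positive continuous function on $[0,T]$, so $P(t,0)\ge c(\pi t)^{-1/2}$. The Gaussian $(\pi t)^{-1/2}e^{-y^2/4t}$ is the time convolution of its boundary value with the positive kernel $y(4\pi t^3)^{-1/2}e^{-y^2/4t}$. By superposition the same is true of $P$. Hence $P\ge c(\pi t)^{-1/2}e^{-y^2/4t}$. It follows that $W>0$, and the formula for $W$ gives $W\le C_Te^{-y^2/4t}$.

In (c), $P$ is the Neumann heat evolution of $P_\ini>0$, and $W$ is the sum of $\erfc(y/2\sqrt t)$ and the Dirichlet heat evolution of $W_\ini\le\lambda_0P_\ini$. Thus $0<W\le\lambda_0P+e^{-y^2/4t}$. The Neumann kernel is at least $(\pi t)^{-1/2}e^{-(y^2+z^2)/4t}$, and $W_\ini(z)\le e^{-z/\lambda_0}$. Integrating over $0<z<\sqrt t$ gives
\[
P\ge\frac{c}{\sqrt t}\,e^{-y^2/4t}\bigl(1-e^{-\sqrt t/\lambda_0}\bigr)\ge\frac{c\,e^{-y^2/4t}}{\lambda_0+\sqrt t}.\qedhere
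\]
\end{proof}

\subsection{The energy--Casimir identity}
Let $U$ be admissible on $I$. We often omit the variable $t$. For $s\in\R$, let $\bar s$ be the point of $[0,\tau(t)]$ nearest to $s$, and define $\eta=\eta(t,s)\in[0,\infty]$ by $W(\eta)=\bar s$. The functions $\Psi,V,W,P$ are set to zero at $\eta=\infty$. Define the Casimir density
\[
\Phi(t,s)=\int_0^\infty V(a)\,\bigl(s-W(a)\bigr)_+\,da .
\]
It is $C^1$ and convex in $s$, with
\begin{equation}\label{eq:Phis}
\p_s\Phi=\Psi(\eta),\qquad\p_s^2\Phi=\frac VP(\eta)\,\mathbf 1_{\{0<s<\tau\}}\le\lambda^2 .
\end{equation}
Since $\p_tV=P$ and $\p_tW=-P'$, an integration by parts gives
\begin{equation}\label{eq:Phit}
\begin{aligned}
\p_t\Phi&=\int_\eta^\infty\bigl(P(s-W)+VP'\bigr)\,da\\
&=\bigl(s\bar s-\tfrac12\bar s^2\bigr)+\bigl(\tfrac12\bar s^2-(VP)(\eta)\bigr)=s\bar s-(VP)(\eta).
\end{aligned}
\end{equation}
Set
\[
h(t,y,s)=\Phi(t,s)-\Phi(t,W(y))-\Psi(y)\bigl(s-W(y)\bigr).
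\]
As $\p_s\Phi(t,W(y))=\Psi(y)$, \eqref{eq:Phis} implies
\begin{equation}\label{eq:hbound}
0\le h\le\tfrac12\lambda^2(s-W)^2,\qquad|\p_sh|\le\lambda^2|s-W| .
\end{equation}

For Theorem \ref{thm2}(i) we allow the base flow to differ from $U$. Let $F(t,y)$ solve the heat equation with $F'(t,0)=0$ and with $F,F',F''$ bounded locally uniformly on $I$. Let $u$ solve \eqref{eq:u} with $U+F$ in place of $U$. Put $v=(U+F,0)+u$ and $w=W+\om$. By \eqref{eq:om},
\begin{equation}\label{eq:w}
(\p_t+v\cdot\nabla-\Delta)w=-F''u_2 .
\end{equation}
With $\eta=\eta(t,w)$, define
\[
\cE(t)=\frac12\|u\|^2+\int h(t,y,w),\qquad
d=\frac VP(\eta)\,\bigl|\nabla\bar w+(0,P(\eta))\bigr|^2+w(w-\bar w).
\]
The first term of $d$ is taken to be zero where $\eta=\infty$; there $\nabla\bar w=0$ almost everywhere. Note that $w(w-\bar w)\ge(w-\bar w)^2$, so $d\ge0$.

\begin{prop}\label{prop:id}
The function $\cE$ is locally absolutely continuous on $I$, and
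\begin{equation}\label{eq:id}
\frac{d\cE}{dt}+\int d=-\int F'u_1u_2-\int\p_sh(t,y,w)\,F''u_2 .
\end{equation}
In particular, $\cE$ is non-increasing when $F=0$.
\end{prop}
\begin{proof}
\textbf{Step 1: a pointwise identity.} The partial derivatives of $h$, evaluated at $s=w$, are
\[
h_s=\Psi(\eta)-\Psi(y),\qquad h_y=V\om,\qquad h_{sy}=V,\qquad h_{yy}=-W\om+VP .
\]
Here and below, functions with no argument are evaluated at $y$. By \eqref{eq:Phit} and $\p_t\Psi=W$,
\[
h_t=w\bar w-(VP)(\eta)-W^2+VP-W\om .
\]
Since $w^2-W^2=\om^2+2W\om$, we obtain
\[
h_t-h_{yy}=\om^2+2W\om-(VP)(\eta)-w(w-\bar w).
\]
We write $[h]$ for the composite function $h(t,y,w(t,x,y))$, and similarly for other functions of $(t,y,s)$. It is $C^1$ and its spatial gradient is locally Lipschitz in space. So the chain rule and \eqref{eq:w} give, almost everywhere,
\begin{align*}
(\p_t+v\cdot\nabla-\Delta)[h]+h_sF''u_2
&=h_t-h_{yy}+u_2h_y-2h_{sy}\p_yw-\frac VP(\eta)|\nabla\bar w|^2\\
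&=\om^2+Vu_2\om-d+2\bigl(W\om-V\p_yw+V(\eta)\p_y\bar w\bigr).
\end{align*}
In the second line we expanded the square in $d$. The last bracket equals $\p_y[J]$, where
\[
J(t,y,s)=\int_{W(y)}^{\bar s}V(\eta(t,r))\,dr-V(y)\bigl(s-W(y)\bigr).
\]
Therefore
\begin{equation}\label{eq:local}
(\p_t+v\cdot\nabla-\Delta)[h]-2\p_y[J]+d=\om^2+Vu_2\om-h_sF''u_2 .
\end{equation}

\textbf{Step 2: integration.} Fix a compact subinterval of $I$. We have
\[
[J]=\int_{W}^{\bar w}\bigl(V(\eta(t,r))-V(y)\bigr)dr-V(y)(w-\bar w).
\]
The integral is $O(\om^2)$, since $\p_rV(\eta(t,r))=(W/P)(\eta)\le\lambda$. Always $|w-\bar w|\le|\om|$. If $w<0$, then $V\le\lambda W\le\lambda|\om|$. If $w>\tau$, then $\om\ge\tau-W(y)\ge c\min(y,1)$. Hence
\[
|[J]|\le C(1+y^{-1})\om^2 .
\]

Multiply \eqref{eq:local} by
\[
\chi_n=\zeta(ny)\bigl(1-\zeta(n^{-1}\sqrt{x^2+y^2})\bigr)
\]
and integrate by parts. These functions increase to $1$. They satisfy $|\nabla\chi_n|^2+|\Delta\chi_n|\le C(1+y^{-1})^2$, and their derivatives vanish at any given point once $n$ is large. The terms containing derivatives of $\chi_n$ are dominated by
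\[
C\bigl((1+y^{-1})^2+\|v\|_{L^\infty}^2\bigr)\om^2,
\]
which is integrable in space and time by \eqref{eq:reg} and Hardy's inequality. These terms therefore tend to zero. Using monotone convergence for $d$, we get
\[
\frac d{dt}\int[h]+\int d=\|\om\|^2+\int Vu_2\om-\int h_sF''u_2 .
\]
Finally, $\dive u=0$ gives
\begin{equation}\label{eq:Taylor}
u_2\om=\p_y(u_1u_2)+\tfrac12\p_x(u_1^2-u_2^2),
\end{equation}
so $\int Vu_2\om=\int Wu_1u_2$. Adding \eqref{eq:RO}, in which the shear is $W+F'$, proves \eqref{eq:id}.
\end{proof}

\subsection{The lower bound for the dissipation}

\begin{prop}\label{prop:hardy}
If in addition $P'\le0$, then $\int d\ge\frac19\|\om\|^2$ for almost every $t\in I$.
\end{prop}
\begin{proof}
Since $P$ is non-increasing,
\begin{equation}\label{eq:W2}
W^2=2\int_y^\infty WP\,da\le2VP .
\end{equation}
Define
\[
K(t,y,s)=\int_y^{\eta}\bigl(W(y)-W(a)\bigr)W(a)\,da=\int_{W(y)}^{\bar s}\bigl(r-W(y)\bigr)\frac WP(\eta(t,r))\,dr .
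\]
It is locally Lipschitz, and $0\le[K]\le\frac12\lambda\om^2$. Put $\bar\om=\bar w-W=-\int_y^\eta P\,da$. Almost everywhere,
\begin{align*}
\p_y[K]&=\bar\om\,\frac WP(\eta)\,\p_y\bar w-P(y)\int_y^\eta W\,da\\
&=\bar\om\,\frac WP(\eta)\bigl(\p_y\bar w+P(\eta)\bigr)+\int_y^\eta\bigl(P(a)W(\eta)-P(y)W(a)\bigr)da,
\end{align*}
where the first term is zero if $\eta=\infty$. Replacing $P(y)$ by $P(a)$ can only increase the last integral, whether $\eta>y$ or $\eta<y$. That integral is thus at most
\[
\int_y^\eta P(a)\bigl(W(\eta)-W(a)\bigr)da=-\tfrac12\bar\om^2 .
\]
By Young's inequality and \eqref{eq:W2},
\[
\p_y[K]\le-\tfrac14\bar\om^2+2\,\frac VP(\eta)\bigl(\p_y\bar w+P(\eta)\bigr)^2 .
\]
Since $\om=\bar\om+(w-\bar w)$, the Cauchy--Schwarz inequality gives
\[
d-\tfrac12\p_y[K]\ge\tfrac18\bar\om^2+(w-\bar w)^2\ge\tfrac19\om^2 .
\]
Multiply by $\chi_n$ and integrate. The term $\int[K]\p_y\chi_n$ tends to zero as in Step 2 above.
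\end{proof}

\section{Estimates in the energy space}\label{s3}

To prove decay we need a sequence of times at which $\cE$ is small. The next lemma adapts the classical splitting into low and high frequencies (compare \cite{Ma}), using a test field supported above the layer.

\begin{lem}\label{lem:seq}
Let $\tau$ be non-decreasing and of polynomial growth, and let $u$ solve \eqref{eq:u}. Suppose that $\sup_t\|u(t)\|+\int_0^\infty\|\om\|^2dt<\infty$. Then there are $T_n\to\infty$ such that
\[
\|u(T_n)\|^2+T_n\|\om(T_n)\|^2\to0 .
\]
\end{lem}
\begin{proof}
Since $1/(t\log t)$ is not integrable at infinity, there are $T_n\to\infty$ with $T_n\log T_n\,\|\om(T_n)\|^2\to0$. Write $T=T_n$ and $R=B\sqrt{T\log T}$.

The flow $U$ is the sum of the flow generated from rest and the Neumann heat evolution of $U_\ini\in L^1$. By Lemma \ref{lem:adm}(a) and \eqref{eq:adm2}, for $t\le T$,
\[
\sup_{y\ge R}|U(t,y)|\le\tau(T)\sqrt{\pi T}\,e^{-R^2/4T}+Ct^{-1/2}.
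\]
Fix $B$ so large that the integral of the right side over $(0,T)$ is $O(\sqrt T)$.

Write $u(T)=(\p_y\phi,-\p_x\phi)$ with $\phi|_{y=0}=0$. Extend $\phi$ as an odd function of $y$, and let $\phi_R$ be its convolution with a radial mollifier of width $R$. Then $\phi_R$ is odd, and
\[
\|\phi-\phi_R\|+\|\phi_R\|_{L^2(0<y<2R)}\le CR,\qquad\|\nabla^j\phi_R\|\le CR^{1-j}\quad(1\le j\le4).
\]
Set $\varphi=\zeta(y/R)\phi_R$ and $z=(\p_y\varphi,-\p_x\varphi)$. The field $z$ is divergence free and supported in $y\ge R$, and
\[
\|\phi-\varphi\|\le CR,\qquad\|\nabla^jz\|\le CR^{-j}\quad(0\le j\le3),\qquad\|\nabla z\|_{L^\infty}\le CR^{-2}.
\]
Integration by parts gives
\[
\Bigl|\|u(T)\|^2-\int u(T)\cdot z\Bigr|=\Bigl|\int\om(T)(\phi-\varphi)\Bigr|\le CR\|\om(T)\|\to0 .
\]
The transport terms in \eqref{eq:u} are the divergence of $u\otimes u+(U,0)\otimes u+u\otimes(U,0)$. Testing the equation against $z$ therefore yields
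\[
\Bigl|\int u(T)\cdot z\Bigr|\le C\|u_\ini\|_{L^2(y>R)}+\frac{CT}{R^2}+\frac CR\int_0^T\sup_{y\ge R}|U|\,dt\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $F=0$. By Lemma \ref{lem:adm} and \eqref{eq:hbound},
\begin{equation}\label{eq:Ebound}
\tfrac12\|u(s)\|^2\le\cE(s)\le\tfrac12\|u(s)\|^2+Cs\|\om(s)\|^2 .
\end{equation}
Since $\|\om\|^2$ is integrable near $0$, there are $s_n\to0$ with $s_n\|\om(s_n)\|^2\to0$. Thus $\cE(s_n)\to\frac12\|u_\ini\|^2$, and Proposition \ref{prop:id} gives (i). For non-decreasing $\tau$, Proposition \ref{prop:hardy} gives
\[
\cE(t)+\frac19\int_{s_n}^t\|\om\|^2\,ds\le\cE(s_n),
\]
and (ii) follows. For (iii), Lemma \ref{lem:seq} and \eqref{eq:Ebound} show that $\cE(T_n)\to0$, and $\cE$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For (ii), take $F=0$. Lemma \ref{lem:adm}(c) and Proposition \ref{prop:id} give, for $0<s<t$,
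\[
\|u(t)\|^2\le2\cE(s)\le\|u(s)\|^2+C(\lambda_0^2+s)\|\om(s)\|^2 .
\]
Now let $s\to0$.

For (i), let $U^\circ$ be the flow \eqref{eq:erfc} and let $m=\int_0^\infty U_\ini\,dy$. Then $\int_0^\infty U^\circ dy=-t$ and $\int_0^\infty U\,dy=m-t$. For $t\ge t_1=|m|+1$, the function
\[
F(t)=U(t)-U^\circ(t-m)
\]
solves the Neumann heat equation. It has mean zero, and $(1+y)F(t_1)\in L^1$. Hence $|F'|\le Ct^{-3/2}$ and $|F''|\le Ct^{-2}$ for $t\ge2t_1$.

After a translation in time, Propositions \ref{prop:id} and \ref{prop:hardy} apply with the admissible flow $U^\circ(t-m)$, for which $\lambda^2\le Ct$. With \eqref{eq:hbound} they give
\[
\frac{d\cE}{dt}+\frac19\|\om\|^2\le Ct^{-3/2}\|u\|^2+Ct^{-1}\|\om\|\|u\|\le Ct^{-3/2}\cE+\frac1{18}\|\om\|^2 .
\]
Consequently,
\begin{equation}\label{eq:Ealmost}
\cE(t)+\int_s^t\|\om\|^2\,dt'\le C\cE(s)\qquad\text{for }t\ge s\ge2t_1 .
\end{equation}
As $U'$ is bounded, \eqref{eq:RO} gives
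\[
\sup_{t\le3t_1}\|u\|^2+\int_0^{3t_1}\|\om\|^2dt\le C\|u_\ini\|^2 .
\]
So $\cE(s)\le C\|u_\ini\|^2$ for some $s\in[2t_1,3t_1]$, and the uniform bound follows. Lemma \ref{lem:seq} and \eqref{eq:Ealmost} then give $\cE(t)\to0$.

Finally, \eqref{eq:om} gives $\frac d{dt}\|\om\|\le\|U''\|_{L^\infty}\|u\|\le C$ for $t\ge1$. Since $\|\om\|$ is square integrable in time, it tends to zero.
\end{proof}

\section{The linearized evolution and the profile}\label{s4}

In the rest of the paper $U$ is given by \eqref{eq:erfc}. Thus $V=\sqrt t\,\cV(Y)$ and $P=t^{-1/2}\cV''(Y)$, where $Y=y/\sqrt t$ and $\cV''=\pi^{-1/2}e^{-Y^2/4}$.

\subsection{The equation in self-similar variables}
Let $H=L^2(\R_+,e^{Y^2/4}dY)$, with inner product linear in the first argument. The operator
\[
L=\p_Y^2+\tfrac12Y\p_Y+1
\]
with the Dirichlet condition is self-adjoint on $H$. Its eigenfunctions are the odd derivatives of $e^{-Y^2/4}$, and its eigenvalues $0,-1,-2,\dots$ are simple. Its quadratic form is
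\[
Q(f)=-\langle Lf,f\rangle=\|f'\|_H^2-\|f\|_H^2\ge0,
\]
with form domain $\{f\mid f,f'\in H,\ f(0)=0\}$. The orthogonal projection onto $\ker L$ is $f\mapsto\mu(f)\Omega_0$, where
\[
\mu(f)=\int_0^\infty Yf\,dY,\qquad\Omega_0=\frac Y{2\sqrt\pi}e^{-Y^2/4}.
\]

For $\kappa\in\R$, let $G_\kappa$ be the Dirichlet Green operator of $\kappa^2-\p_Y^2$. Its kernel is
\[
G_\kappa(Y,Z)=\frac12\int_{|Y-Z|}^{Y+Z}e^{-|\kappa|a}\,da .
\]
So $0\le G_\kappa\le G_0=\min(Y,Z)$ and $|G_\kappa-G_{\kappa'}|\le|\kappa-\kappa'|YZ$. Since $\cV''e^{Y^2/4}$ is constant, the operators
\[
\Lambda_\kappa f=\cV f+\cV''G_\kappa f
\]
are positive and self-adjoint on $H$. They are uniformly bounded, and Lipschitz in $\kappa$ in the operator norm.

Let $\hat\om(t,k,y)=\int_\R\om\,e^{-ikx}dx$ and $\cN=-u\cdot\nabla\om$. We have $\hat u_1=-\p_yG_k\hat\om$ and $\hat u_2=ikG_k\hat\om$, so \eqref{eq:om} reads
\begin{equation}\label{eq:hat}
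\p_t\hat\om=\hat\om''-k^2\hat\om+ik\bigl(V\hat\om+PG_k\hat\om\bigr)+\hat\cN .
\end{equation}
Put
\[
f(t,k,Y)=t\,\hat\om(t,k,\sqrt t\,Y),\qquad g(t,k,Y)=t\,\hat\cN(t,k,\sqrt t\,Y).
\]
Then
\begin{equation}\label{eq:f}
\p_tf=\frac1t\bigl(L-\kappa^2+i\ell\Lambda_\kappa\bigr)f+g,\qquad\kappa=kt^{1/2},\quad\ell=kt^{3/2}.
\end{equation}
Let $S_k(t,s)$, $1\le s\le t$, be the propagator of the homogeneous equation on $H$. Since $i\ell\Lambda_\kappa$ is skew-adjoint,
\begin{equation}\label{eq:heat}
\|S_k(t,s)\|_{H\to H}\le e^{-k^2(t-s)} .
\end{equation}

\subsection{Enhanced dissipation}

\begin{lem}\label{lem:noeig}
For no $\kappa\in\R$ does $\Lambda_\kappa$ have an eigenfunction in the form domain of $L$.
\end{lem}
\begin{proof}
We use the substitution from Howard's semicircle theorem \cite{Ho}. Suppose that $\Lambda_\kappa f=cf$ with $f\ne0$ in the form domain. Then $c>0$, and we may take $f$ real. The function $\phi=G_\kappa f$ is $C^2$ and bounded, with $\phi(0)=0$ and $\phi'(\infty)=0$. With $b=\cV-c$, the equation reads
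\[
b(\phi''-\kappa^2\phi)=b''\phi .
\]
The function $b$ has at most one zero on $[0,\infty)$. This zero is simple, and $\phi$ vanishes there because $b''>0$. Hence $\theta=\phi/b$ belongs to $C^1([0,\infty))$, and $(b^2\theta')'=\kappa^2b^2\theta$.

Multiply by $\theta$ and integrate. The boundary term $b^2\theta'\theta=b\theta'\phi$ vanishes at $0$. It equals $(b\phi'-b'\phi)\phi/b$ for large $Y$, so it also vanishes at infinity. Therefore $\theta$ is constant and $\kappa\theta=0$. It follows that $f=\kappa^2\phi-\phi''=-\theta\cV''$. The condition $f(0)=0$ forces $f=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:ED}
Let $\ell(\sigma)=\ell_0e^{3\sigma/2}$ and $\kappa(\sigma)=\kappa_0e^{\sigma/2}$ with $\ell_0,\kappa_0\in\R$. For each $n\ge1$ there is $C_n$, independent of $\ell_0$ and $\kappa_0$, such that every solution of $\p_\sigma f=(L-\kappa^2+i\ell\Lambda_\kappa)f$ satisfies
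\[
\|f(\sigma)\|_H\le C_n\Bigl(\frac{1+|\ell_0|}{1+|\ell(\sigma)|}\Bigr)^n\|f(0)\|_H,\qquad\sigma\ge0 .
\]
\end{lem}
\begin{proof}
We claim that for each $M>0$ there is $\ell_M\ge1$ such that
\begin{equation}\label{eq:claim}
\|f(\delta)\|_H\le e^{-M\delta}\|f(0)\|_H\qquad\text{if }|\ell_0|\ge\ell_M\text{ and }\delta=|\ell_0|^{-1/2}.
\end{equation}
The norm of $f$ is non-increasing. Iterating \eqref{eq:claim} from the first time $\sigma_*\ge0$ at which $|\ell|\ge\ell_M$ gives $\|f(\sigma)\|_H\le e^Me^{-M(\sigma-\sigma_*)}\|f(0)\|_H$. With $M=3n/2$ this proves the lemma.

Suppose that the claim fails for some $M$. Then there are solutions $f_j$, with initial parameters $\ell_j,\kappa_j$, such that $|\ell_j|\to\infty$, $\|f_j(0)\|_H=1$, and $\|f_j(\delta_j)\|_H>e^{-M\delta_j}$, where $\delta_j=|\ell_j|^{-1/2}$. So $\|f_j\|_H\to1$ uniformly on $[0,\delta_j]$, and the energy identity gives
\[
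\frac1{\delta_j}\int_0^{\delta_j}\bigl(Q(f_j)+\kappa_j^2\|f_j\|_H^2\bigr)d\sigma\le M .
\]
After passing to a subsequence, $\kappa_j\to\kappa$, and the non-negative operators
\[
\varrho_j=\frac1{\delta_j}\int_0^{\delta_j}\langle\,\cdot\,,f_j\rangle f_j\,d\sigma
\]
converge in the weak operator topology to some $\varrho\ge0$.

Let $(e_m)_{m\ge0}$ be an orthonormal basis with $Le_m=-me_m$. We have $\operatorname{tr}\varrho_j\to1$ and $\sum_mm\langle\varrho_je_m,e_m\rangle\le M$. Hence
\begin{equation}\label{eq:rho}
\operatorname{tr}\varrho=1,\qquad\sum_mm\langle\varrho e_m,e_m\rangle\le M .
\end{equation}
Let $a,b$ be two basis vectors. Writing $\ell$ and $\Lambda$ for the coefficients in the equation for $f_j$, we have
\[
\frac d{d\sigma}\bigl(\langle a,f_j\rangle\langle f_j,b\rangle\bigr)=i\ell\bigl(\langle a,f_j\rangle\langle f_j,\Lambda b\rangle-\langle\Lambda a,f_j\rangle\langle f_j,b\rangle\bigr)+O(1).
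\]
Integrate over $(0,\delta_j)$ and divide by $\ell_j\delta_j$, whose modulus tends to infinity. On this interval $\ell/\ell_j\to1$ and $\Lambda\to\Lambda_\kappa$ uniformly. In the limit, $\langle\varrho a,\Lambda_\kappa b\rangle=\langle\varrho\Lambda_\kappa a,b\rangle$. Thus $\varrho$ commutes with $\Lambda_\kappa$.

The eigenspace of the largest eigenvalue $r>0$ of $\varrho$ is finite dimensional and invariant under $\Lambda_\kappa$. So it contains a unit eigenvector $f$ of $\Lambda_\kappa$. Since $\varrho\ge r\langle\,\cdot\,,f\rangle f$, \eqref{eq:rho} gives $Q(f)\le M/r$. This contradicts Lemma \ref{lem:noeig}.
\end{proof}

Taking the geometric mean of Lemma \ref{lem:ED} and \eqref{eq:heat}, we obtain for every $n$
\begin{equation}\label{eq:S}
\|S_k(t,s)\|_{H\to H}\le C_ne^{-k^2(t-s)/2}\Bigl(\frac{1+|k|s^{3/2}}{1+|k|t^{3/2}}\Bigr)^n .
\end{equation}

\subsection{The kernel of $\mathcal L$}
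Define
\begin{equation}\label{eq:series}
\hat\Omega(\ell)=\sum_{j\ge0}(i\ell)^j\Omega_j,\qquad\Omega_j=\bigl(\tfrac32j-L\bigr)^{-1}\Lambda_0\Omega_{j-1}\quad(j\ge1),
\end{equation}
and set $\bar\Omega(X,\cdot)=\frac1{2\pi}\int_\R e^{i\ell X}\hat\Omega(\ell)\,d\ell$. Since $\|\Omega_j\|_H\le C^j/j!$, the function $\hat\Omega$ is entire, with values in the domain of $L$. It solves
\begin{equation}\label{eq:prof}
\tfrac32\ell\,\p_\ell\hat\Omega=(L+i\ell\Lambda_0)\hat\Omega,\qquad\hat\Omega(0)=\Omega_0 .
\end{equation}
This is the Fourier transform of $\mathcal L\bar\Omega=0$, together with the normalization $\int Y\bar\Omega=1$. Lemma \ref{lem:ED} with $\kappa_0=0$ gives
\begin{equation}\label{eq:profdecay}
\|\hat\Omega(\ell)\|_H\le C_n(1+|\ell|)^{-n},\qquad\ell\in\R .
\end{equation}
So $\bar\Omega$ is well defined and smooth in $X$. It is real because the $\Omega_j$ are real.

The operator $\Lambda_0$ is symmetric and preserves positivity. Since $G_0\cV''=\cV(0)-\cV$, we have $\Lambda_0\cV''=\cV(0)\cV''$. Schur's test gives $0\le\Lambda_0\le\cV(0)=2/\sqrt\pi$. The energy estimate for \eqref{eq:prof} along rays in the complex plane then yields
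\[
\|\hat\Omega(\ell)\|_H\le\|\Omega_0\|_H\exp\Bigl(\frac4{3\sqrt\pi}\max(-\operatorname{Im}\ell,0)\Bigr).
\]
By the Paley--Wiener theorem, $\bar\Omega$ is supported in $-\frac4{3\sqrt\pi}\le X\le0$. This proves the first assertion of Theorem \ref{thm3}.

\begin{prop}\label{prop:lin}
If $1\le s\le t$, $|k|s^{3/2}\le1$ and $\ell=kt^{3/2}$, then for every $f\in H$
\[
\bigl\|S_k(t,s)f-\mu(f)\hat\Omega(\ell)\bigr\|_H\le C\,\frac st\,(1+|\ell|)^{-2}\|f\|_H .
\]
\end{prop}
\begin{proof}
Write $\ell(t')=kt'^{3/2}$ and $\kappa(t')=kt'^{1/2}$. By linearity it suffices to treat $f=\Omega_0$ and the case $\mu(f)=0$.

By \eqref{eq:prof}, the function $t'\mapsto\hat\Omega(\ell(t'))$ solves \eqref{eq:f} with the source
\[
\frac1{t'}\bigl(\kappa^2-i\ell(\Lambda_\kappa-\Lambda_0)\bigr)\hat\Omega(\ell(t')).
\]
By \eqref{eq:profdecay}, its norm is at most $Ck^2t'(1+|\ell(t')|)^{-4}$. Moreover
\[
\|\hat\Omega(\ell(s))-\Omega_0\|_H\le C|\ell(s)|\le C|\ell|\,s/t .
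\]
Duhamel's formula and \eqref{eq:S} with $n=4$ give
\[
\|S_k(t,s)\Omega_0-\hat\Omega(\ell)\|_H\le C(1+|\ell|)^{-4}\bigl(|\ell|\,s/t+k^2t^2\bigr).
\]
Since $k^2t^2=\ell^2/t$, this is the required bound for $f=\Omega_0$.

Now let $\mu(f)=0$, so that $\|(t'/s)^Lf\|_H\le(s/t')\|f\|_H$. We have
\[
S_k(t,s)f=(t/s)^Lf+\int_s^tS_k(t,t')\bigl(-\kappa^2+i\ell\Lambda_\kappa\bigr)(t')\,(t'/s)^Lf\,\frac{dt'}{t'} .
\]
If $|\ell|\le1$, then $\kappa(t')^2\le|\ell(t')|\le(t'/t)^{3/2}$, and this formula gives $\|S_k(t,s)f\|_H\le C(s/t)\|f\|_H$. If $|\ell|>1$, apply that bound up to the time $t_*=t|\ell|^{-2/3}\in[s,t]$, and then use \eqref{eq:S} with $n=3$ from $t_*$ to $t$.
\end{proof}

\section{Estimates in the weighted space}\label{s5}

Let $\om_\ini$ be as in Theorem \ref{thm3}. Constants may now depend on $\om_\ini$. Define
\[
\gamma=\begin{cases}e^{y^2/(3t+1)},&0\le t\le1,\\ e^{y^2/4t},&t\ge1,\end{cases}\qquad
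N(t)=\|\sqrt\gamma\,\om\|,\qquad D(t)=\|\sqrt\gamma\,\nabla\om\| .
\]

\begin{prop}\label{prop:N}
We have $\sup_{t\le1}N(t)^2+\int_0^1D^2dt\le C$. For $t\ge1$,
\[
N(t)\le Ct^{-2/3},\qquad\int_t^{2t}D^2\,ds\le CN(t)^2 .
\]
\end{prop}
\begin{proof}
\textbf{Step 1: finite times.} In this step use the weight $\gamma=e^{\beta y^2}$, $\beta=1/(3t+1)$, for all $t\ge0$. Put $E=\beta\|y\sqrt\gamma\,\om\|$. Since $\dot\beta=-3\beta^2$ and $P\sqrt\gamma\le t^{-1/2}$, equation \eqref{eq:om} gives
\[
\frac12\frac d{dt}N^2+D^2+\frac32E^2\le2ED+\|u\|_{L^\infty}EN+t^{-1/2}\|u\|N .
\]
By Young's inequality,
\[
\frac12\frac d{dt}N^2+\frac14D^2\le\frac32\|u\|_{L^\infty}^2N^2+t^{-1/2}\|u\|N .
\]
To justify this, replace $y$ by $\min(y,r)$ in $\gamma$ and $E$; the same inequalities hold, and we let $r\to\infty$ after using Gronwall's lemma. By \eqref{eq:reg}, $N$ is locally bounded and $D$ is locally square integrable. For $t>1$ this weight is stronger than $e^{y^2/4t}$, which justifies the next step.

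\textbf{Step 2: large times.} Now $\gamma=e^{y^2/4t}$, so $\p_t\gamma+\gamma''=\gamma/2t$. The product $P\gamma$ is independent of $y$, and $\int u_2\om=0$ by \eqref{eq:Taylor}. Hence the nonlocal term drops out:
\[
\frac12\frac d{dt}N^2+D^2=\frac1{4t}N^2+\frac1{4t}\int y\,u_2\,\gamma\,\om^2 .
\]
The inequality $Q\ge0$ gives $N^2\le tD^2$. An integration by parts gives
\[
\|\nabla(\sqrt\gamma\,\om)\|^2+\Bigl\|\frac y{4t}\sqrt\gamma\,\om\Bigr\|^2\le D^2 .
\]
By Ladyzhenskaya's inequality, the cubic term is at most
\[
\|u\|_{L^4}\|\sqrt\gamma\,\om\|_{L^4}D\le C\|u\|_{L^4}N^{1/2}D^{3/2}\le\tfrac1{24}D^2+C\|u\|_{L^4}^4N^2 .
\]
Therefore
\[
\frac12\frac d{dt}N^2+\frac1{24}D^2+\frac2{3t}N^2\le C\|u\|_{L^4}^4N^2 .
\]
By \eqref{eq:main}, $\int_0^\infty\|u\|_{L^4}^4dt\le C\|u_\ini\|^4$. Gronwall's lemma completes the proof.
\end{proof}

\begin{lem}\label{lem:NL}
For almost every $t>0$ and $k\in\R$,
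\[
\|\sqrt\gamma\,\hat\cN(t,k)\|_{L^2_y}\le C(1+t)^{1/4}ND,\qquad\Bigl|\int_0^\infty y\,\hat\cN(t,k)\,dy\Bigr|\le C|k|(1+t)N^2 .
\]
Moreover, for almost every $|k|\le1$,
\begin{equation}\label{eq:time1}
\|f(1,k)\|_H\le C,\qquad|\mu(f(1,k))-M_2|\le C|k| .
\end{equation}
\end{lem}
\begin{proof}
The kernels $|k|G_k$ and $\p_yG_k$ are bounded by $1$. Hence
\begin{equation}\label{eq:uhat}
|\hat u(k,y)|\le C\|\hat\om(k)\|_{L^1_y}\le C(1+t)^{1/4}\|\sqrt\gamma\,\hat\om(k)\|_{L^2_y}.
\end{equation}
So $\sup_y\|u\|_{L^2_x}\le C(1+t)^{1/4}N$, and the first bound follows from $|\hat\cN|\le\|u\|_{L^2_x}\|\nabla\om\|_{L^2_x}$.

By \eqref{eq:Taylor},
\[
\int_0^\infty y\,\cN\,dy=\p_x\int_0^\infty\bigl(\tfrac12(u_1^2-u_2^2)-yu_1\om\bigr)dy .
\]
Hardy's inequality for the stream function gives $\|u\|\le2\|y\om\|\le C(1+t)^{1/2}N$. This proves the second bound.

For $t\le1$, let $n_k=\|\sqrt\gamma\,\hat\om(t,k)\|_{L^2_y}$. Repeat Step 1 above for \eqref{eq:hat}. Using \eqref{eq:uhat} and $\|P\sqrt\gamma\|_{L^2_y}\le Ct^{-1/4}$, we get
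\[
\dot n_k\le Ct^{-1/4}n_k+CND .
\]
Since $\om_\ini$ has bounded support, $n_k(0)\le C$. Hence $n_k\le C$ on $[0,1]$, which is the first part of \eqref{eq:time1}.

Finally, multiply \eqref{eq:hat} by $y$ and integrate. The term $\hat\om''$ contributes zero because $\hat\om|_{y=0}=0$. All other terms are $O(|k|)$ for $|k|\le1$ and $t\le1$. At $t=0$ we have $\int_0^\infty y\hat\om\,dy=M_2+O(|k|)$. This gives the second part of \eqref{eq:time1}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s6}

Write $\|\cdot\|_*$ for the norm of $L^2(\R_k;H)$, so that $\|f(t)\|_*=\sqrt{2\pi}\,t^{3/4}N(t)$. Let $\Gamma(s)=\operatorname{ess\,sup}_k\|g(s,k)\|_H$. By Lemma \ref{lem:NL}, for $s\ge1$,
\begin{equation}\label{eq:g}
\Gamma(s)\le CsN(s)D(s),\qquad|\mu(g(s,k))|\le C|k|\,sN(s)^2 .
\end{equation}
We split Duhamel's formula
\[
f(t,k)=S_k(t,1)f(1,k)+\int_1^tS_k(t,s)g(s,k)\,ds
\]
as $f=f_{\rm low}+f_{\rm high}$. The low part contains the initial term when $|k|\le1$, and the integral over those $s$ for which $|k|s^{3/2}\le1$. The high part contains the rest. As before, $\ell=kt^{3/2}$.

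\textbf{Step 1: the decay rate.} Suppose that $N(t)\le Ct^{-a}$ for $t\ge1$, where $a\in[\frac23,\frac32]$ and $a\ne\frac34$. By Proposition \ref{prop:N} and \eqref{eq:g},
\begin{equation}\label{eq:Gam}
\int_s^{2s}\Gamma^2\,ds'\le Cs^{2-4a},\qquad\int_s^{2s}\Gamma\,ds'\le Cs^{3/2-2a}.
\end{equation}
When $|k|s^{3/2}>1$, \eqref{eq:S} gives $\|S_k(t,s)\|\le C(s/t)^3e^{-k^2(t-s)/2}$. Hence
\begin{equation}\label{eq:high}
\|f_{\rm high}(t)\|_*\le Ct^{-3}+C\int_1^t\Bigl(\frac st\Bigr)^3(t-s)^{-1/4}\,\Gamma(s)\,ds\le Ct^{5/4-2a}.
\end{equation}
Here we summed \eqref{eq:Gam} over dyadic intervals for $s\le t/2$, and used the Cauchy--Schwarz inequality for $s\ge t/2$.

When $|k|s^{3/2}\le1$, \eqref{eq:S} gives $\|S_k(t,s)\|\le C(1+|\ell|)^{-1}$. The $L^2_k$ norm of this function is $Ct^{-3/4}$. By \eqref{eq:time1} and \eqref{eq:Gam},
\[
\|f_{\rm low}(t)\|_*\le Ct^{-3/4}\Bigl(1+\int_1^t\Gamma\,ds\Bigr)\le C\bigl(t^{-3/4}+t^{3/4-2a}\bigr).
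\]
Thus the exponent $a$ improves to $\min(\frac32,2a-\frac12)$. Proposition \ref{prop:N} allows us to start from $a=\frac23$, and we obtain in turn $\frac56$, $\frac76$ and $\frac32$. So $N(t)\le Ct^{-3/2}$.

\textbf{Step 2: the profile.} With $a=\frac32$, \eqref{eq:high} gives $\|f_{\rm high}(t)\|_*\le Ct^{-7/4}$. Also $\int_1^\infty s\Gamma(s)\,ds<\infty$ by \eqref{eq:Gam}, and $\int_1^\infty sN(s)^2ds<\infty$.

For $|k|\le1$, apply Proposition \ref{prop:lin} to each term of $f_{\rm low}$, and use \eqref{eq:profdecay}, \eqref{eq:time1} and \eqref{eq:g}:
\begin{align*}
\|f_{\rm low}(t,k)-M_2\hat\Omega(\ell)\|_H
&\le\frac C{(1+|\ell|)^2}\Bigl(\frac1t+|k|+\int_1^t\Bigl(\frac st\Gamma(s)+|k|sN(s)^2\Bigr)ds\Bigr)\\
&\le\frac C{t(1+|\ell|)} .
\end{align*}
For $|k|>1$ we have $f_{\rm low}=0$ and $|\ell|>t^{3/2}$, so the same bound follows from \eqref{eq:profdecay}. Altogether,
\[
\|f(t,k)-M_2\hat\Omega(kt^{3/2})\|_*\le Ct^{-7/4}.
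\]
The Fourier transform in $X$ of $t^{5/2}\om(t,t^{3/2}X,t^{1/2}Y)$ is $f(t,\ell t^{-3/2},Y)$. Changing the variable from $k$ to $\ell$ multiplies the norm by $t^{3/4}$, and Plancherel's theorem gives the estimate of Theorem \ref{thm3}. \qed

\end{document}
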